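\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\Var}{\operatorname{Var}}

\title{The KPZ Equation on a Star Graph:\\ Depinning from a Robin Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The half-line KPZ equation with boundary parameter $A$, derived from open ASEP in [CS18, Par19], has a second-order depinning transition at $A=-1/2$. We determine what becomes of this transition when $k\ge2$ half-lines share the boundary point, where no exact formulas are known. For $k=2$, which is the KPZ equation on the line with a point defect, the transition is at $A=0$ and the excess growth rate is $\exp(-\Theta(1/|A|))$. This is the essential singularity predicted for a polymer near a columnar pin. For $k\ge3$ the transition disappears: the vertex raises the growth rate however repulsive it is.
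\end{abstract}

\tableofcontents

\section{Introduction}

The KPZ equation
$$\partial_tH=\tfrac12\partial_x^2H+\tfrac12(\partial_xH)^2+\xi,$$
with $\xi$ a space-time white noise, describes a growing interface. Its Hopf-Cole transform $e^H$ is the partition function of a directed polymer. A basic question is whether an interaction at a single point can change the speed of growth or, in the language of polymers, pin the path.

For a boundary point the answer is known. Corwin and Shen [CS18] and Parekh [Par19] obtained the half-line equation from open ASEP, with the Robin condition $\partial_xe^H=Ae^H$ at the origin. Negative values of $A$, treated in [Par19], attract the polymer. The speed is $-1/24$ for $A\ge-1/2$, and it exceeds this value by $\frac12(A+\frac12)^2$ for $A<-1/2$ [Kar85, IMS22]. At the transition the fluctuations are GOE Tracy-Widom [BBCW18, Par19]. All of this rests on exact formulas.

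In this paper we impose the same condition at a point where several half-lines meet. Let $\Gamma_k$ consist of $k$ half-lines, called legs, glued at their origins. We require $e^H$ to be continuous at the vertex, and the mean of its $k$ outward derivatives to equal $Ae^H$ there. Let $-1/24+\lambda_k(A)$ be the speed of growth (see Definition \ref{d:lambda}). Without noise, the excess speed is $\frac12\min(A,0)^2$ for every $k$. With noise, the number of legs decides the nature of the transition.

\begin{thm}[Main Result]\label{main}\
\begin{enumerate}
\item[(a)] For two legs, $\lambda_2(A)=0$ when $A\ge0$. There is a constant $C$ such that
$$e^{-C/\epsilon}\le\lambda_2(-\epsilon)\le e^{-1/(C\epsilon)}\qquad\text{for all }0<\epsilon\le1/C.$$
\item[(b)] For $k\ge3$ legs, $\lambda_k(A)>0$ for every $A\in\R$.
\end{enumerate}
\end{thm}

Thus the transition has second order for one leg, has infinite order for two, and is absent for three or more. Since $\lambda_2$ is convex, (a) also shows that the contact density $|\lambda_2'(-\epsilon)|$ is $e^{-\Theta(1/\epsilon)}$.

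Let us place this among earlier results. For $k=2$ the model is the KPZ equation on $\R$ with the potential $-A\delta_0$. Numerical and renormalization group studies [TL93, BK94, HN95, KL95] led to the prediction that an arbitrarily weak attraction $\epsilon$ pins the polymer, on a length scale exponentially large in $1/\epsilon$; see also [PS02, Section 7.4]. The zero-temperature version is the slow bond problem of Janowsky and Lebowitz [JL92], where the order $e^{-c/\epsilon}$ was suggested in [CLST13]. For exponential last passage percolation, Basu, Sidoravicius and Sly [BSS14] proved that the effect is positive, and Sarkar, Sly and Zhang [SSZ21] proved that it is smaller than every power of $\epsilon$. According to [SSZ21], the first method would give at best $e^{-c/\epsilon^2}$, and the second might be pushed to $e^{-(\log1/\epsilon)^C}$. These are the strongest published bounds that we know. For partial results on lattice polymers at positive temperature, see [AY15]. We know of no earlier statement or prediction of (b). We do not identify the constant in (a), and we do not treat lattice models.

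The difficulty is that the vertex is a marginal perturbation. In time $T$ the polymer on the line has local time of order $T^{1/3}$ at a given point, which is also the order of its free energy fluctuations. One expects the effective strength $\epsilon(\ell)$ at length $\ell$ to obey $d\epsilon/d\log\ell\approx c\epsilon^2$, which blows up at $\log\ell\approx1/(c\epsilon)$.

For the upper bound in (a) we avoid following this flow. We switch the defect on one instant at a time and keep the future in equilibrium. Gaussian integration by parts, time reversal and shear invariance then give a closed \emph{linear} inequality for the contact rate $\psi$, of the form $\psi\le C\tau^{-\kappa}+C\epsilon\psi\log\tau$ for every $\tau\geq 2$.

For the lower bound we prove one step of the flow: a defect of strength $\epsilon$ is worth at least as much as a defect of strength $c\epsilon^2n$ that is $e^{O(n)}$ times wider. Taking $n\asymp1/\epsilon$ and iterating gives a geometric series. For (b), the third leg offers detours whose gain is of order one, in scaled units, at every scale. The sum over scales eventually exceeds the cost of any repulsion.

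The idea of collecting gains from competing paths on many scales comes from [BSS14]. Our local modifications of the noise are in the spirit of that paper and of [AG91]. The comparison with two stationary profiles in Lemma \ref{coal} follows [BBS21]. Gaussian integration by parts for the stationary polymer appears in [GQ24].

\medskip
\noindent\textbf{Outline:} Section 2 defines the model. Section 3 lists the results we use about the line and proves three lemmas. Section 4 proves the upper bound in (a). Section 5 shows that suitable local configurations occur along the polymer with positive density. Section 6 uses this to prove the lower bound in (a). Section 7 proves (b) and treats $k=2$, $A\ge0$.

\section{Definition of the Model and Scalings}

We write $p_t$ for the standard heat kernel, $d$ for the distance on $\Gamma_k$, and $|x|$ for the distance to the vertex. The constants $C,c>0$ may change from line to line. Statements about all endpoints of a kernel are understood up to Lebesgue-null sets.

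\begin{defn}[Heat Kernel]
For $x,y\in\Gamma_k$ and $\varsigma=|x|+|y|$, let
$$P_t(x,y)=1_{\{\text{same leg}\}}\big(p_t(|x|-|y|)-p_t(\varsigma)\big)+\frac2k\Big(p_t(\varsigma)-A\int_0^\infty e^{-Az}p_t(\varsigma+z)\,dz\Big).$$
\end{defn}

This is the kernel of Walsh Brownian motion weighted by $e^{-A\mathsf L}$, where $\mathsf L$ is the local time at the vertex. For $A>0$ the last bracket equals $p_t(\varsigma)\int_0^\infty Ae^{-Az}(1-e^{-(2\varsigma z+z^2)/2t})dz$. From this, and directly when $A\le0$, we get
\begin{equation}\label{gauss}
c\,p_t(d(x,y))\le P_t(x,y)\le C\,p_t(d(x,y)),\qquad t\le2,
\end{equation}
with constants depending on $k$ and $A$.

\begin{defn}[Polymer Weights]
Let $Q$ be the corresponding bridge measure from $(s,x)$ to $(t,y)$, of total mass $P_{t-s}(x,y)$. The weight of a set $E$ of paths is the chaos series
$$\cZ(s,x;t,y;E)=e^{(t-s)/24}\sum_{n\ge0}\int_{s<t_1<\dots<t_n<t}Q(E,\pi_{t_1}\in dx_1,\dots,\pi_{t_n}\in dx_n)\prod_{i}\xi(t_i,x_i)\,dt_i .$$
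We omit $E$ when it is the set of all paths.
\end{defn}

As in [AKQ14], this defines a random measure with mean $e^{(t-s)/24}Q$ that factorizes over time intervals. Up to the factor $e^{(t-s)/24}$, its total mass is the fundamental solution of the stochastic heat equation. The weight of the paths confined to a region depends only on the noise in that region.

We write $Z$ for these weights on the line ($k=2$, $A=0$), and $\mu$ for the normalized measure. Paths that avoid the vertex have the same weight under $\cZ$ as under $Z$. For $k=2$ we have $d\cZ=e^{-A\mathsf L}dZ$.

\begin{defn}[Excess Growth Rate]\label{d:lambda}
For an interval $U\subset\Gamma_k$ of length one, let $a_U(t)=\int_{U^2}\E\log\cZ(0,x;t,y)\,dx\,dy$. By Jensen's inequality $a_U$ is superadditive, and by Lemma \ref{mom} it is bounded on $[1,2]$. We set
\begin{equation}\label{sup}
\lambda_k(A)=\lim_{t\to\infty}a_U(t)/t=\sup_{t\ge1}a_U(t)/t .
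\end{equation}
\end{defn}

Adding one unit of time at each end shows that the limit does not depend on $U$. It is convex and nonincreasing in $A$.

\begin{defn}[KPZ Scaling]
At scale $\ell=\beta^2$ we measure space in units of $\beta^2$ and time in units of $\beta^3$, and we set
$$e^{\beta\cL_\beta(s,x;t,y)}=\beta^2Z(\beta^3s,\beta^2x;\beta^3t,\beta^2y).$$
\end{defn}

The scaled kernel satisfies the Chapman-Kolmogorov equation. When we work in scaled units we denote it by $Z$ again, and we scale $\cZ$ in the same way.

\section{Polymer Estimates}

\subsection{Results on the Line}

We use the following known facts.

\medskip\noindent
\textbf{(F1) Symmetries} [AKQ14, AJRS22]. The kernel $Z$ is continuous and positive, and it is independent on disjoint time intervals. Its law is invariant under translations and reflections. The law of $Z/p$ is invariant under the shears $(t,x)\mapsto(t,x+\theta t)$. For $x\le x'$ and $y\le y'$, with the times fixed,
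\begin{equation}\label{tp}
Z(x,y')Z(x',y)\le Z(x,y)Z(x',y').
\end{equation}
This Karlin-McGregor inequality also holds in the presence of a bounded potential. It implies that $\mu$ is stochastically increasing in the endpoints.

\medskip\noindent
\textbf{(F2) Tails.} For each $t\ge1$ there is a variable $\Xi$ with $\PP(\Xi>u)\le Ce^{-cu^{3/2}}$, uniformly in $t$, such that for all $x,y$,
$$\Big|\log Z(0,x;t,y)+\frac{(x-y)^2}{2t}\Big|\le t^{1/3}\Big(\Xi+\log(1+|x|t^{-2/3})+\log(1+|y|t^{-2/3})\Big).$$
For $x=0$ and $|y|\le t^{2/3}$ this is in [CGH21, Section 4]. Inequality \eqref{tp} extends it to a square of side $t^{2/3}$, and (F1) with a union bound gives the rest. The same bound holds for $\cL_\beta$ when $\beta\geq 1$ and $t\ge1/\beta$.

\medskip\noindent
\textbf{(F3) Equilibrium} [BG97]. If $h_0$ is a two-sided Brownian motion, then so is $h_\tau=\log\int e^{h_0(x)}Z(0,x;\tau,\cdot)dx$, up to an additive constant. Moreover $(h_0,h_\tau)$ has the law of $(-h_\tau,-h_0)$, again up to constants. The latter is inherited from stationary ASEP at density $1/2$, where reversing time amounts to exchanging particles and holes.

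\medskip\noindent
\textbf{(F4) Gibbs property} [CH16]. Let $\cH=\log Z(0,0;\tau,\cdot)$. There is a second random curve $\cH_2$ such that, given $\cH_2$ and the values of $\cH$ outside an interval, $\cH$ is a Brownian bridge on that interval reweighted by $\exp(-\int e^{\cH_2-\cH})$. The weight is increasing in $\cH$, and $\cH$ stochastically dominates the bridge.

\medskip\noindent
\textbf{(F5) Joint equilibrium} [GRSS23, Theorem 1.1]. Let $F_-$ and $F'$ be independent Brownian motions with drifts $-\theta<0$ and $\theta$. Set $F_+(x)=F_-(x)+\log\big(\int_{-\infty}^xe^{F'-F_-}/\int_{-\infty}^0e^{F'-F_-}\big)$. Then $F_+$ is a Brownian motion with drift $\theta$. The pair $(F_-,F_+)$ is invariant, up to constants, under evolution by a common noise.

\medskip\noindent
\textbf{(F6) Scaling limit} [Wu23, DZ22, DOV22]. As $\beta\to\infty$, $\cL_\beta$ converges in law, locally uniformly, to the directed landscape $\cL$, normalized to have the parabola $(x-y)^2/2(t-s)$. Polymer paths with fixed endpoints are tight. By uniqueness of geodesics, their laws converge jointly with $\cL_\beta$ to the point masses at the geodesics. For $u\ge1$ we have $\PP(\cL(0,0;1,0)>u)\ge e^{-Cu^{3/2}}$, and the geodesic from $(0,0)$ to $(1,0)$ leaves $[-u,u]$ with probability at most $Ce^{-cu^3}$.

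\medskip\noindent
\textbf{(F7) A planted metric} [DDV24, Theorem 1.1]. Let
$$e(s,x;t,y)=\sup_\gamma\Big(3\,\big|\{r\in[0,\tfrac12]\cap[s,t]:\gamma(r)=1\}\big|-\tfrac12\int_s^t\dot\gamma^2\Big),$$
where $\gamma$ runs over paths from $(s,x)$ to $(t,y)$. There is a constant $C_*$ with the following property. For any bounded set and any tolerance, and for all large $D$, the function $D^{-2}\cL(s,Dx;t,Dy)$ is within that tolerance of $e$ on that set with probability at least $e^{-C_*D^3}$.

\subsection{Three Lemmas}

\begin{lem}[Moments]\label{mom}
For every $q\in\R$, the $q$-th moment of $\cZ(0,x;t,y)/P_t(x,y)$ is bounded uniformly in $x,y\in\Gamma_k$ and $t\in[1,2]$.
\end{lem}

\begin{proof}
By \eqref{gauss} and the triangle inequality, a bridge of any duration $t\le2$ has density at most $C\sqrt{t/(s(t-s))}$ at time $s$. By the Markov property, the $n$-th chaos term of the ratio therefore has squared norm at most $C^n/\Gamma(n/2)$ for $n\ge1$. Hypercontractivity gives the positive moments. The same bound shows that the intersection local time $\mathcal R$ of two independent bridges has all exponential moments, uniformly.

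For negative moments we use Talagrand's argument, as in [MF14]. It is applied to mollified noise, with bounds uniform in the mollification. Let $M$ be the ratio, normalized to have mean one, and let $\langle\mathcal R\rangle$ be the average of $\mathcal R$ over two polymer paths. Both $\E M^2$ and $\E[M^2\langle\mathcal R\rangle]$ are bounded. By the Paley-Zygmund inequality, the event $\{M\ge\frac12,\ \langle\mathcal R\rangle\le C\}$ has probability at least $c$. By Jensen's inequality, shifting the noise by $h\in L^2$ lowers $\log M$ by at most $\|h\|_2\langle\mathcal R\rangle^{1/2}$. Gaussian isoperimetry now gives $\PP(\log M<-u)\le Ce^{-cu^2}$.
\end{proof}

\begin{lem}[Coalescence]\label{coal}
For $R,\eta>0$ there is a $\delta\in(0,1]$ such that the following holds for large $\beta$, with probability at least $1-\eta$. For the scaled kernel of a unit time interval, and all $|x|,|x'|\le R$ and $|y|,|y'|\le\delta$,
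$$Z(x,y)Z(x',y')\le8\,Z(x,y')Z(x',y).$$
\end{lem}

\begin{proof}
Use the scaled version of (F5), so that $F_\pm$ have drifts $\pm\theta$ and $Z_\pm(y)=\int e^{\beta F_\pm(x)}Z(x,y)dx$. By (F2), we can fix $\theta$ so large that, with probability at least $1-\eta/2$, the following holds for all $|y|\le1$. Half of $Z_+(y)$ comes from $x\ge R$, and half of $Z_-(y)$ comes from $x\le-R$. Then \eqref{tp} gives, for $|x|\le R$ and $-1\le y<y'\le1$,
$$\frac{Z_-(y')}{2Z_-(y)}\le\frac{Z(x,y')}{Z(x,y)}\le\frac{2Z_+(y')}{Z_+(y)}.$$
By (F5), $Z_+/Z_-$ is distributed as a multiple of $y\mapsto\int_{-\infty}^ye^{\beta G}$, where $G$ is a Brownian motion with variance $2$ and drift $2\theta$. It varies by a factor at most $2$ on $[-\delta,\delta]$ if $\int_{-\delta}^\delta e^{\beta G}\le\int_{-\infty}^{-\delta}e^{\beta G}$. As $\beta\to\infty$, the probability of this tends to $\PP(\sup_{[-\delta,\delta]}G<\sup_{(-\infty,-\delta]}G)$, which tends to one as $\delta\to0$.
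\end{proof}

The next lemma lets us add up gains from different scales. Let $\mathsf M$ be a finite measure on paths that factorizes over time intervals, with factor $\mathsf M_J(a,b;\cdot)$ on $J$. It will be $\cZ$, or $e^XdZ$ for an additive functional $X$.

\begin{lem}[Enhancement]\label{enh}
Consider a family of at most $N_0$ time intervals $J$, with events $E_J$ that depend on $\pi|_J$. Suppose that $\mathsf M_J(a,b;E_J)\le Z_J(a,b)$, and that $E_J\cap E_{J'}=\emptyset$ whenever $J\ne J'$ intersect. Let $G_J=\log(\mathsf M_J(a,b)/Z_J(a,b))$, where $a,b$ are the positions of the path at the ends of $J$. Then
$$F=\sum_J1_{E_J}(G_J-\log N_0)_+\qquad\text{satisfies}\qquad\int e^Fd\mathsf M\le e\int d\mathsf M .$$
\end{lem}

\begin{proof}
We have $e^F\le\prod_J(1+N_0^{-1}1_{E_J}e^{G_J})$. When the product is expanded, only terms with disjoint intervals survive. Given the path outside these intervals, the factors $1_{E_J}e^{G_J}$ are independent and have mean at most one. So the mean of $e^F$ is at most $(1+1/N_0)^{N_0}$.
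\end{proof}

\section{The Upper Bound for Two Half-Lines}

Let $v$ be a smooth probability density with compact support, let $\epsilon\le1$, and put $V=\epsilon v$. Let $Z^V$ denote the weights $Z$ multiplied by $\exp\int V(\pi_t)dt$. No constant in this section depends on $v$ or $\epsilon$. We write $B$ for an independent two-sided Brownian motion.

\begin{lem}\label{dens}
There is a $\kappa\in(0,1)$ with the following property. Let $f$ be a finite nonzero measure, let $\tau\ge1$, and let $q$ be the probability density proportional to $e^{B(y)}\int f(dx)Z(0,x;\tau,y)$. Then $\E q(y)\le C\tau^{-\kappa}$. If $\tau=1$ and $Z$ is replaced by $Z^V$, then $\E q(y)^2\le C$.
\end{lem}

\begin{proof}
We may take $y=0$. Half of the integral $\int f(dx)Z(0,x;\tau,0)$ comes from $x\ge0$ or from $x\le0$. By \eqref{tp},
$$q(0)\le\frac2{I_+}+\frac2{I_-},\qquad I_\pm=\int_0^\infty e^{B(\pm w)}\frac{Z(0,0;\tau,\pm w)}{Z(0,0;\tau,0)}\,dw .$$
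The same holds for $Z^V$. For $\tau=1$ we have $Z^V\ge Z$. Moreover $Z^V(0,0;1,0)$ has bounded moments, by Lemma \ref{mom} and the exponential moments of Brownian bridge local time. This gives the second claim.

For the first claim, apply (F4) on $[0,\ell]$, where $\ell=\tau^{2/3}$. We can couple $\cH$ with a Brownian motion $B'$ so that $\cH(w)-\cH(0)\ge B'(w)+wS/\ell$, where $S=\cH(\ell)-\cH(0)-B'(\ell)$. By (F2), $e^{|S|/\sqrt\ell}$ has bounded moments. With $a=\sqrt\ell$, it follows that $\E I_+^{-1}\le C\|(\int_0^ae^{B+B'})^{-1}\|_2$. Except with probability $Ca^{-1/4}$, the process $B+B'$ reaches $a^{1/4}$ before time $a-1$. The strong Markov property and the Cauchy-Schwarz inequality then bound the last norm by $Ca^{-1/16}$.
\end{proof}

For a continuous $g$ with $g(0)=0$ and $g(y)=o(y^2)$, let $\nu$ be the probability measure proportional to $e^{g(y)}Z(0,y;\tau,0)dy$. Define $\rho_\tau(g)=\tau^{-2}\,\E\Var_\nu(y)$, where the expectation is over the noise.

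\begin{lem}\label{rho}
For $\tau_*\ge2$ we have $\big\|\big(\int_1^{\tau_*}\rho_\tau(B)d\tau-C\log\tau_*\big)_+\big\|_2\le C/\tau_*$.
\end{lem}

\begin{proof}
Let $\ell=\tau^{2/3}$, and let $Y=Y_\tau\ge1$ be the least number such that $|g(\ell y)|\le\sqrt\ell\,(Y^2+y^2/10)$ for all $y$. We first show that
\begin{equation}\label{rhoY}
\rho_\tau(g)\le CY_\tau^3/\tau .
\end{equation}

Let $\cH=\log Z(0,\cdot\,;\tau,0)$, and let $\phi\ge0$ be piecewise linear with compact support. The weight in (F4) is increasing, so the Cameron-Martin formula gives, for $\Psi\ge0$ and $s\ge0$,
$$\E\Psi(\cH+s\phi)\le\E\big[\Psi(\cH)\,e^{s\int\phi'd\cH-s^2\|\phi'\|_2^2/2}\big].$$
Take $\Psi=\nu(\phi)$ and differentiate at $s=0$. This gives
\begin{equation}\label{ibp}
\E\Var_\nu(\phi)\le\E\Big[\nu(\phi)\int\phi'd\cH\Big].
\end{equation}

Set $b_{-1}=0$ and $b_j=10\cdot2^jY\ell$ for $j\ge0$. Write $y_+=\sum_{j\ge0}\phi_j$, where $\phi_j$ is the hat function on $[b_{j-1},b_{j+1}]$ with $\phi_j(b_j)=b_j$. By (F2) and the definition of $Y$,
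$$\E\nu(|y|\ge b_{j-1})\le Ce^{-c4^j},\qquad\Big\|\int\phi_j'd\cH\Big\|_2\le C\sqrt\ell\,(b_j/\ell)^2 .$$
So \eqref{ibp} yields $\E\Var_\nu(\phi_j)\le C\tau Y^38^je^{-c4^j}$. Summing the square roots, and treating $y_-$ alike, we obtain \eqref{rhoY}.

Now let $g=B$ and $M_j=2^{-j/2}\sup_{|y|\le2^j}|B(y)|$. For $\ell\in[2^i,2^{i+1}]$,
$$Y_\tau^3\le C+CM_i^2+C\sum_{j>i}\big(2^{(j-i)/2}M_j\big)^{3/2}\,1\{160M_j\ge2^{3(j-i)/2}\}.$$
For fixed $j$, the sum of the last terms over $i$ is geometric and is at most $CM_j^2$. With $n=\lceil\log_2\tau_*\rceil$, we get
$$\int_1^{\tau_*}\rho_\tau(B)\,d\tau\le Cn+C\sum_{j\le2n}M_j^2+C\sum_{j>2n}M_j^2\,1\{160M_j\ge2^{3(j-n)/2}\}.$$
The last sum has $L^2$ norm at most $C2^{-n}$, since $M_j$ has Gaussian tails. For the other sum, note that $M_j\le\sum_{i\le j}2^{(i-j)/2}N_i$, where $N_i$ is $2^{-i/2}$ times the larger oscillation of $B$ on the two halves of the $i$-th dyadic annulus (on $[-1,1]$ if $i=0$). Hence $\sum_{j\le2n}M_j^2\le C\sum_{i\le2n}N_i^2$. The $N_i$ are independent with Gaussian tails, and a Chernoff bound finishes the proof.
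\end{proof}

\begin{prop}\label{upper}
We have $\lambda_2(-\epsilon)\le Ce^{-c/\epsilon}$ for all small $\epsilon$.
\end{prop}

\begin{proof}
Let $h_s=\log\int_0^1Z^V(0,x;s,\cdot)dx$, and let $q_s$ be the probability density proportional to $e^{h_s+B}$. Define $\psi(s)=\E\int Vq_s$. Let $\mu_{r,s}$ be the polymer measure on $[0,s]$ that starts from Lebesgue measure on $[0,1]$, has terminal weight $e^B$, and feels $V$ only up to time $r$. Under $\mu_{r,s}$ the density of $\pi_r$ is proportional to $e^{h_r+g}$, where
$$g=\log\int Z(r,\cdot\,;s,y)e^{B(y)}dy .$$
By (F3), $g$ is a Brownian motion up to a constant, and it is independent of $h_r$. So the expected logarithm of the partition function of $\mu_{r,s}$ has derivative $\psi(r)$ in $r$. At $r=0$ it is $O(s^{1/3})$ by (F2). Let $a^V$ and $\lambda^V$ be defined from $Z^V$ as in Definition \ref{d:lambda}, with $U=[0,1]$. Jensen's inequality gives
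\begin{equation}\label{first}
\lambda^V\le\limsup_{t\to\infty}\frac1t\int_0^t\psi(s)\,ds .
\end{equation}

Fix $\tau_*\ge2$ and $s\ge\tau_*+1$, and put $u(r)=\E\mu_{r,s}(V(\pi_s))$. Then $u(s)=\psi(s)$, and $u(s-\tau_*)\le C\tau_*^{-\kappa}$ by Lemma \ref{dens}. Moreover
$$u'(r)=\E\operatorname{Cov}_{\mu_{r,s}}\big(V(\pi_r),V(\pi_s)\big).$$
We bound this in two ways, according to the size of $\tau=s-r$.

Suppose that $\tau\ge1$. The covariance is the derivative of $\mu_{r,s}(V(\pi_r))$ when $B$ is moved in the direction $V$. Gaussian integration by parts gives
$$u'(r)=\E\Big[\mu_{r,s}(V(\pi_r))\int V'dB\Big].$$
The first factor depends only on $h_r$ and the increments of $g$. By the time reversal in (F3), the conditional mean of $\int V'dB$ given these is $\int V''\bar h$, where
$$\bar h(x)=\E_\xi\log\int e^{-g(y)}Z(0,y;\tau,x)\,dy$$
and $\E_\xi$ averages over an independent noise. By shear invariance, $Z(0,y;\tau,x)$ may be replaced here by $Z(0,y;\tau,0)e^{(xy-x^2/2)/\tau}$. Differentiating twice gives
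$$\bar h''(x)=\rho_\tau(-g^x)-1/\tau,\qquad g^x=g(x+\cdot)-g(x).$$
Therefore
\begin{equation}\label{long}
u'(r)\le\epsilon^2\iint v(x)v(x')\,\E\big[q_r(x)\rho_\tau(-B^{x'})\big]dx\,dx'.
\end{equation}

Suppose that $\tau\le1$. Then $u'(r)\le\E\mu_{r,s}(V(\pi_r)V(\pi_s))$, and by (F3) we may replace $\mu_{r,s}$ by $\mu_{r,r+1}$. The integral of this bound over $s\in[r,r+1]$ is $\epsilon^2\int v(x)\E[\tilde q(x)m(x)]dx$. Here $\tilde q$ is the density of $\pi_r$ under $\mu_{r,r+1}$, which has the law of $q_r$, and $m(x)$ is the mean of $\int_r^{r+1}v(\pi_t)dt$ given $\pi_r=x$. By Jensen's inequality,
$$e^{m(x)}\le\frac{\int Z^v(r,x;r+1,y)e^{B(y)-B(x)}dy}{\int Z(r,x;r+1,y)e^{B(y)-B(x)}dy}.$$
The numerator and the reciprocal of the denominator have bounded means. So $\E e^{m(x)/2}\le C$, and $\|(m(x)-4\log\tau_*)_+\|_2\le C/\tau_*$.

Now integrate $\psi(s)=u(s-\tau_*)+\int u'(r)dr$ over $s\le t$, and exchange the integrals over $r$ and $s$. Use Lemma \ref{rho}, the bound on $m$, and the estimate $\|q_r(x)\|_2\le C$ for $r\ge1$ from Lemma \ref{dens}. The result is
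$$\int_0^t\psi\le\int_0^{\tau_*+1}\psi+Ct\,\tau_*^{-\kappa}+C_1\epsilon\log\tau_*\int_0^t\psi .$$
Choose $\log\tau_*=1/(2C_1\epsilon)$. Then \eqref{first} gives $\lambda^V\le Ce^{-c/\epsilon}$.

Finally let $v\to\delta_0$. For fixed $t$, the kernel $Z^V$ converges in $L^1$ to the kernel $\cZ$ with $A=-\epsilon$, because the mean of the polymer weights is a Brownian bridge measure. Since $Z^V\ge Z$, the logarithms are uniformly integrable, and $a^V(t)\to a_U(t)$. The supremum in \eqref{sup} transfers the bound to $\lambda_2(-\epsilon)$.
\end{proof}

\section{Local Modifications of the Noise}

The polymer selects its route using all of the noise, so a configuration with positive probability need not occur along it. In this section we show that suitable configurations do. We use scaled units until Proposition \ref{density}, and we write $W=[-\delta,\delta]$ for some $\delta\in(0,1]$.

\begin{lem}[Spikes]\label{spike}
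Fix $H>0$, and consider a time interval of length $\sigma$. Let $\mathcal S$ be the event that the weight of the paths that stay in $[-\delta/4,\delta/4]$, integrated over both endpoints in $[-\delta/8,\delta/8]$, is at least $e^{\beta H}$. Let $\mathcal G$ be the event that
\begin{enumerate}
\item[(i)] for $x=\pm\delta/8$ and $x=\pm\delta/2$, the polymer from $x$ to $x$ stays at distance less than $\delta/8$ from $x$ with probability at least $3/4$;
\item[(ii)] for $x=\pm\delta/2$ and all $y$, we have $|\beta^{-1}\log Z(x,y)+(x-y)^2/2\sigma|\le\max(y^2,\delta^2)/(100\sigma)$.
\end{enumerate}
For small $\sigma$, with constants depending on $\delta$ and $H$,
$$\liminf_{\beta\to\infty}\PP(\mathcal S)\ge e^{-C\sigma^{-1/2}},\qquad\limsup_{\beta\to\infty}\PP(\mathcal G^c)\le Ce^{-c\sigma^{-2}}.$$
\end{lem}

\begin{proof}
The second bound follows from (F2) and the geodesic tail in (F6). On $\mathcal G$, by monotonicity, the confinement in the definition of $\mathcal S$ costs at most a factor $2$. Hence $\liminf\PP(\mathcal S)\ge\PP(\cL(0,0;\sigma,0)>H)-Ce^{-c\sigma^{-2}}$, and (F6) gives the first bound.
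\end{proof}

\begin{lem}[Focusing]\label{focus}
For $K,H,\eta>0$ there are $p>0$ and a coupling of two white noises $\xi,\xi'$ on the time interval $[0,1]$ with the following property for large $\beta$. Let $f$ be a finite measure with $f([-K,K])\ge1$. Let $\mathsf f=\int f(dx)Z(0,x;1,\cdot)$, and let $\mathsf f'$ be the same function for $\xi'$. Outside an event for $\xi$ of probability $\eta$,
$$\PP\Big(\mathsf f'(y)\le e^{-\beta H}\,\mathsf f(y)\int_W\mathsf f'\ \text{ for all }y\notin W\ \Big|\ \xi\Big)\ge p .$$
\end{lem}

\begin{proof}
Obtain $\xi'$ by resampling $\xi$ in the box $[1-\sigma,1]\times[-\delta/4,\delta/4]$. Let $\varphi$ be the common profile at time $1-\sigma$, and let $Y,Y'$ be the two kernels of $[1-\sigma,1]$. By (F2), there is a $K_1$ independent of $\sigma\le1/2$ such that, with probability at least $1-\eta/2$,
$$\varphi\ge e^{-\beta K_1}\text{ on }[-1,1],\qquad\mathsf f(y)\ge e^{-\beta(K_1+y^2)}\text{ for all }y.$$
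Apply Lemma \ref{spike} to $\xi'$ with height $H+K_1+1$. The event $\mathcal S$ is independent of $\xi$. For small $\sigma$ we can choose $p>0$ so that $\PP(\mathcal S)\ge2p$ and $\PP(\mathcal G^c)\le\eta p/2$ for large $\beta$. By Markov's inequality, $\PP(\mathcal S\cap\mathcal G\,|\,\xi)\ge p$ outside an event of probability $\eta/2$.

On $\mathcal S\cap\mathcal G$ we have $\int_W\mathsf f'\ge e^{\beta(H+1)}$. Let $y>\delta$; the case $y<-\delta$ is symmetric. If $x\ge\delta/2$, then by (i) and monotonicity most of $Y'(x,y)$ comes from paths that avoid the box. Hence $Y'(x,y)\le2Y(x,y)$. If $x\le\delta/2$, then \eqref{tp} and (ii) give, for $y_1\in[0.5\delta,0.6\delta]$,
$$Y'(x,y)\le Y'(x,y_1)\,\frac{Y'(\delta/2,y)}{Y'(\delta/2,y_1)}\le Y'(x,y_1)\,e^{-\beta y^2/(10\sigma)}.$$
Integrating against $\varphi$ and averaging over $y_1$, we get
$$\mathsf f'(y)\le2\,\mathsf f(y)+\frac{10}\delta\,e^{-\beta y^2/(10\sigma)}\int_W\mathsf f'.$$
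For small $\sigma$ and large $\beta$, each term is at most half of the required bound.
\end{proof}

A \emph{period} is a time interval of length $4$, which we take to be $[-2,2]$. Its \emph{core} is $[-1,1]$, and the two remaining unit intervals are its \emph{buffers}. We write $\mu_{a,b}$ for the polymer measure in the core with endpoints $a,b$.

For $\theta\in\R$, multiply the weights in the core by $e^{\beta(\theta(2\pi_0-a-b)-\theta^2)}$, and then shift each path by $-\theta(1-|t|)$. Call the resulting weights $Z^\theta$. By shear invariance in each half of the core, $Z^\theta$ has the same law as $Z$.

\begin{defn}[Markings]
A marking is a random set $\mathcal M$ of pairs $(a,b)$. It is determined by the noise in the core, in a translation-covariant way, and possibly by independent auxiliary noise. Fix constants $\delta,\eta,c_0>0$ and $\Theta\ge0$. The marking is \emph{$u$-frequent} if
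$$\PP(W^2\subset\mathcal M,\ \mathcal O)\ge c_0u$$
for every event $\mathcal O$, depending on the core kernel and on the buffers, that holds simultaneously for all $Z^\theta$ with $|\theta|\le\Theta$ with probability at least $1-10\eta$.
\end{defn}

Constants in the rest of this section may depend on $\delta,\eta,c_0,\Theta$, but not on $u$ or $\beta$.

\begin{lem}[Forcing]\label{force}
Let $\mathcal M$ be $u$-frequent. Let $f,g$ be finite measures that give mass at least one to $[-K,K]$. Suppose that $\mathcal T=\iint f(dx)Z(-2,x;2,y)g(dy)$ is at most $e^{\beta K}$ with probability at least $1-\eta$. Then for $\beta\ge\beta_0(K)$ the following holds with probability at least $c(K)u$. We have $W^2\subset\mathcal M$, and the paths with $(\pi_{-1},\pi_1)\notin W^2$ contribute to $\mathcal T$ at most $e^{-\beta}$ times as much as the others.
\end{lem}

\begin{proof}
Let $\mathsf f$ and $\mathsf g$ be the profiles obtained by evolving $f$ and $g$ through the buffers, so that $\mathcal T=\iint\mathsf f(a)Z(a,b)\mathsf g(b)\,da\,db$. Let $\mathcal O$ be the event that
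\begin{itemize}
\item $\mathcal T\le e^{\beta K_2}$, and $|\log Z(a,b)|\le\beta K_2$ on $[-2,2]^2$;
\item $\mathsf f,\mathsf g\ge e^{-\beta K_2}$ on $[-2,2]$;
\item both buffers lie outside the exceptional events of Lemma \ref{focus}, with $H=5K_2+2$.
\end{itemize}
After adding $\beta\theta^2$, both $\log\mathcal T$ and $\log Z(a,b)$ are convex functions of the shear $\theta$. So the upper bound on $\mathcal T$ and the two-sided bound on $Z$ for all $|\theta|\le\Theta$ follow from bounds at $\theta=0,\pm\Theta$. For $K_2$ large, $\mathcal O$ therefore holds for all these $\theta$ with probability at least $1-10\eta$. Thus $\PP(W^2\subset\mathcal M,\mathcal O)\ge c_0u$.

Now replace the noise in both buffers by the coupled copies of Lemma \ref{focus}. The new noise is again white. With probability at least $c_0p^2u$, we have the previous event together with the conclusion of that lemma for both $\mathsf f'$ and $\mathsf g'$. Divide all weights by $\int_W\mathsf f'\int_W\mathsf g'$. The pairs in $W^2$ then contribute at least $e^{-\beta K_2}$. The pairs with $a,b\notin W$ contribute at most $e^{-2\beta H}\mathcal T$.

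For the mixed pairs, let $a\in W$, $b\ge0$ and $a'\in[1,2]$. By \eqref{tp}, $Z(a,b)\le e^{2\beta K_2}Z(a',b)$. The same holds for $b\le0$ and $a'\in[-2,-1]$. Integrating over $a'$ gives $\int Z(a,b)\mathsf g(b)db\le2e^{3\beta K_2}\mathcal T$. So the mixed pairs contribute at most $4e^{\beta(4K_2-H)}$. The choice of $H$ completes the proof.
\end{proof}

\begin{prop}[Density of Marked Cores]\label{density}
In the original units, let $\mu$ be the polymer measure from $(0,x)$ to $(3T,x')$, where $x,x'\in[0,1]$. Consider $m$ consecutive periods at scale $\ell=\beta^2$ inside $[T,2T]$, with independent copies of a $u$-frequent marking. Let $N$ be the number of cores in which the endpoints of the path are marked. Suppose that
$$\beta\ge\beta_0,\qquad m_0\le m\le e^{\beta/10},\qquad T\le(m\ell)^{3/2},\qquad u\ge m^{-1/100}.$$
Then, with probability at least $1-m^{-1/5}$, we have $\mu(N\le cum)\le e^{-c\beta um}$.
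\end{prop}

\begin{proof}
Return to scaled units, and let the periods be $[4j,4j+4]$ for $0\le j<m$. Give both ends of the path the weight $w(x)=e^{-\beta x^2/m^2}$, and penalize it by $e^{-\beta sN}$, where $s\in[0,1]$. Let $e^{\beta F(s)}$ be the partition function and $\langle\cdot\rangle_s$ the Gibbs average. By (F2), $\E|F(0)|\le Cm^{1/2}$. Hence $\E F(s)\ge-2m$ for large $m$.

\emph{Step 1: the path is regular on average.} Let $c_j=\lfloor\pi_{4j}\rfloor$. Let $\zeta_j$ be the supremum of $|\cL_\beta(4j,y;4j+4,y')+(y-y')^2/8|$ over $y\in[c_j,c_j+1]$ and $y'\in[c_{j+1},c_{j+1}+1]$. Put
$$U=\frac{c_0^2}{4m^2}+\sum_j\Big(\zeta_j^{5/4}+\frac{(c_{j+1}-c_j)^2}{100}\Big),$$
where in this proof $c_0$ denotes the initial cell. Use Jensen's inequality, and then the bound $\beta^{-1}\log\sum e^{\beta a_i}\le\log\sum e^{a_i}$. This gives
$$\langle U\rangle_s+F(s)\le\log\sum_{(c_j)}\exp\Big(Cm-\frac{c_0^2}{4m^2}+\sum_j\Big[\zeta_j+\zeta_j^{5/4}-\frac{(c_{j+1}-c_j)^2}{100}\Big]\Big).$$
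For a fixed sequence of cells, the $\zeta_j$ are independent, with tails $Ce^{-cu^{3/2}}$. Moving the expectation inside the logarithm, we obtain
\begin{equation}\label{animal}
\E\langle U\rangle_s\le Cm .
\end{equation}

\emph{Step 2: many cores are marked.} Fix $j$. The noise outside period $j$ determines boundary measures $f,g$ for it. Let $\mathcal T_j$ be the total weight without the penalty of that period, so that $\mathcal T_j\le e^{\beta(F(s)+1)}$. For a large $K$, put
$$S_j=\sup_{z\in\mathbb Z}f([z-K,z+K])\,g([z-K,z+K]).$$
Call a value of $(c_j,c_{j+1})$ regular if $\zeta_j\le K$, $|c_{j+1}-c_j|\le K-1$ and $|c_j|\le Km^2$. If some regular value has Gibbs probability at least $e^{-\beta}$, then $\mathcal T_j\le e^{\beta(K+2)}S_j$. Otherwise the regular values, of which there are $O(K^2m^2)$, have total probability less than $1/2$. By \eqref{animal}, the average over $j$ of $\PP(\mathcal T_j>e^{\beta(K+2)}S_j)$ is therefore at most $C/K$.

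Fix $K$ so that this is at most $\eta/2$. Then, on average over $j$, with probability at least $1/2$ the conditional probability of $\mathcal T_j>e^{\beta(K+2)}S_j$ given $f,g$ is at most $\eta$. In that case we translate and normalize $f$ and $g$, and apply Lemma \ref{force} with $K+3$. On the event of that lemma, core $j$ is marked with Gibbs probability at least $1/2$, even after the penalty. Hence $-\E F'(s)=\E\langle N\rangle_s\ge c_2um$ for all $s$, and
$$\E F(1)\le Cm^{1/2}-c_2um .$$

\emph{Step 3: concentration.} Let $F^{(j)}$ be the value of $F(1)$ after period $j$ is resampled, and let $\zeta_j'$ be the resampled version of $\zeta_j$. By Jensen's inequality, $F(1)-F^{(j)}\le1+\langle\zeta_j+\zeta_j'\rangle_1$. The new noise is independent of the Gibbs measure. By symmetry and \eqref{animal}, $\sum_j\E|F(1)-F^{(j)}|^{5/4}\le Cm$. The von Bahr-Esseen inequality for martingales gives $\E|F(1)-\E F(1)|^{5/4}\le Cm$.

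Thus $F(1)\le-c_2um/2$, except with probability $Cm(um)^{-5/4}\le m^{-1/5}/2$. On this event, the paths with $N\le c_2um/4$ have unpenalized weight at most $e^{-\beta c_2um/4}$.

It remains to restore the two ends. The scaled horizon is at most $3m^{3/2}$. By (F2), except with probability $m^{-1/5}/2$, the kernels before and after the $m$ periods are at most $e^{\beta m^{0.9}}w$, and the full partition function is at least $e^{-\beta m^{0.9}}$. Since $um\ge m^{0.99}$, the claim follows.
\end{proof}

\section{Renormalization and the Lower Bound for Two Half-Lines}

We first construct a marking that records a near tie between two paths. In scaled units, and for a constant $D$, call $(a,b)$ \emph{$u$-branching} if
$$\mu_{a,b}\big(|\pi_t-a|\le D/4\text{ for all }t\big)\ge\tfrac18,\qquad\mu_{a,b}\big(D/2\le\pi_t-a\le3D/2\text{ on }[-\tfrac14,0]\big)\ge e^{-\beta u}.$$

\begin{lem}\label{branch}
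There are constants $D,\delta,\eta,c_0,\Theta$ such that the $u$-branching pairs form a $u$-frequent marking, for all large $\beta$ and all $u\in[\beta^{-1/2},1]$.
\end{lem}

\begin{proof}
Let $e$ be the metric in (F7), and put $\mathsf p(z)=e(-1,0;0,z)+e(0,z;1,0)$. Consider a path from $(0,z)$ to $(1,0)$ that first touches the planted segment at time $t_1$ and last touches it at time $t_2\le1/2$. Its weight is at most
$$3(t_2-t_1)-\frac{(z-1)^2}{2t_1}-\frac1{2(1-t_2)}\le\frac12-\sqrt6\,|z-1|,$$
and the value $1/2$ is attained when $z=1$. Hence
$$\mathsf p(0)=\mathsf p(1)=0,\qquad\mathsf p(z)\le-\min(z^2,|z-1|).$$
Consider also the six pairs of endpoints
$$(-1,\pm0.1)\to(0,\pm0.1),\quad(0,\pm0.1)\to(1,\pm0.1),\quad(-1,-0.1)\to(0,0.9),\quad(-1,0.1)\to(0,1.1),$$
where the signs within a pair agree. By the same computation, any path that deviates by $0.1$ from the straight segment joining such a pair loses at least $0.02$ in $e$-weight.

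Let $\mathcal E$ be the event that the following hold.
\begin{enumerate}
\item[(i)] For $|a|,|b|\le1$, the quantity $D^{-2}[\cL_\beta(-1,a;0,Dz)+\cL_\beta(0,Dz;1,b)]$ is within $10^{-4}$ of $\mathsf p(z)$ for $|z|\le R$, and is at most $-z^2/2$ for $|z|\ge R$.
\item[(ii)] For each of the six pairs, dilated in space by $D$, the polymer stays within $D/10$ of the straight segment with probability at least $3/4$.
\item[(iii)] The conclusion of Lemma \ref{coal} holds in both halves of the core, with the window $W$ at times $\pm1$ and the range $[-2D,2D]$ at time $0$.
\end{enumerate}
By (F2), the second half of (i) fails with probability at most $Ce^{-cR^3D^3}$. We first take $R$ large compared with the constant $C_*$ of (F7), then $D$ large, and then $\delta$ small. By (F6), (F7) and Lemma \ref{coal}, there is a $p_0>0$ with $\PP(\mathcal E)\ge p_0$ for all large $\beta$. Set $\Theta=D/1000$ and $\eta=p_0/20$.

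Work on $\mathcal E$, and tilt the weights by $e^{2\beta\theta\pi_0}$ with $|\theta|\le\Theta$. Call a path \emph{near} if $|\pi_0|\le0.1D$, and \emph{far} if $|\pi_0-D|\le0.1D$. By (i), all other paths together weigh at most $e^{-\beta}$ times as much as the near ones, for any $(a,b)\in W^2$. Let $e^{\beta\omega(\theta)}$ be the ratio of the far weight to the near weight when $a=b=0$. The function $\omega$ is increasing and $3D$-Lipschitz. By (i), $\omega(-\Theta)\le-1$ and $\omega(\Theta)\ge0$. So $\omega(\theta)\in[-2u/3,-u/3]$ on an interval of length at least $u/(9D)$.

By (iii), the ratio changes by a factor at most $64$ when $(0,0)$ is replaced by any $(a,b)\in W^2$. For $\theta$ in the interval just found, the near paths therefore have probability at least $1/2$, and the far paths have probability at least $2e^{-\beta u}$.

Given $\pi_0$, the tilt has no effect and the two halves of the path are independent. By (ii) and monotonicity, a near path stays in $[-0.2D,0.2D]$ with probability at least $1/4$. A far path stays in $[0.55D,1.2D]$ during $[-\frac14,0]$ with probability at least $1/2$. The shift in the definition of $Z^\theta$ is at most $D/1000$. So every pair in $W^2$ is $u$-branching for $Z^\theta$.

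Finally, let $\mathcal O$ be as in the definition of a frequent marking. Since each $Z^\theta$ has the law of $Z$, we may average over $\theta\in[-\Theta,\Theta]$. This gives
$$\PP(W^2\subset\mathcal M,\ \mathcal O)\ge\frac{u}{18D\Theta}\,(p_0-10\eta).\qedhere$$
\end{proof}

Return to the original units. Fix $L$, put $T=L^{3/2}$, and consider paths from $(0,x)$ to $(3T,x')$. For a path functional $X$, let $\Phi(X)$ be the average of $\E\log\int e^XdZ$ over $x,x'\in[0,1]$. A \emph{defect} with strength $\epsilon$, width $r\ge1$ and center $z$ is a functional
$$X_z=\frac\epsilon{2r}\int1\{|\pi_t-z|\le r\}\,\nu(dt).$$
Here $\nu$ is either Lebesgue measure on $[T,2T)$, or $h\sum_{0\le j<T/h}\delta_{T+jh}$ with $h\le r^{3/2}$ and $T/h$ an integer.

\begin{prop}[Renormalization Step]\label{rg}
There are $c_1\in(0,1]$ and $n_*$ with the following property. Let $\epsilon\le1$ and $n\ge\max(n_*,1/\epsilon)$. Put $\epsilon'=c_1\epsilon^2n$ and $r'=re^{3.1n}$, and suppose that $r'e^{-n/10}\le L\le r'e^{n/100}$. For every defect $X$ with strength $\epsilon$ and width $r$, there is a defect $X'$ with strength $\epsilon'$ and width $r'$ such that
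$$\sup_z\Phi(X_z)\ge\sup_z\Phi(X'_z)-e^{-n/10}\sqrt L .$$
\end{prop}

\begin{proof}
Put $\ell_*=re^{3n}$. Divide $[T,2T]$ into intervals $I=[t_I,t_I+h']$ of a common length $h'\in[\frac12,1]\,\ell_*^{3/2}$, and let $X'$ act at the times $t_I$. Use the scales $\ell_i=20^ire^n\le re^{2n}$ for $0\le i\le n/3$. In each $I$, place $m_i=\lfloor h'/4\ell_i^{3/2}\rfloor$ periods of scale $\ell_i$. Their total number $N_0$ is at most $e^{5n}$. Mark the $u$-branching pairs, with $u=\epsilon/(20D)$.

\emph{Step 1: the gain from one marked core.} For a core $J$ of scale $\ell$, let
$$E_J^y=\{D\ell/10<|\pi_t-y|<2D\ell\text{ for all }t\in J\}.$$
On this event, $X_y$ receives nothing from $J$. If $J$ and $J'$ intersect and have different scales, then $E_J^y$ and $E_{J'}^y$ are disjoint. So Lemma \ref{enh} applies to $e^{X_y}dZ$. Write $G^y_J$ and $F^y$ for the resulting functionals.

Suppose that $(a,b)$ is marked, and let $y$ range over $a+D\ell\,[0.4,1.6]$. The first condition in the definition of branching gives $\mu_{a,b}(E_J^y)\ge1/8$. On the event in the second condition, the contribution of $J$ to $X_y$ has integral at least $\epsilon\ell^{3/2}/5$ over these $y$. Restrict to that event and apply Jensen's inequality. For large $n$, we get
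\begin{equation}\label{gain}
\int\mu_{a,b}(E_J^y)\,(G_J^y-\log N_0)_+\,dy\ge\frac18\Big(\frac{\epsilon\ell^{3/2}}5-1.2D\ell\,(u\sqrt\ell+\log N_0)\Big)\ge\frac{\epsilon\ell^{3/2}}{80}.
\end{equation}

\emph{Step 2: bad intervals are rare.} Call $(I,i)$ bad for a path in either of two cases. The first is that at most $cum_i$ of its cores are marked, with $c$ as in Proposition \ref{density}. The second is that $|\pi_t-\pi_{t_I}|>r'/2$ at the start $t$ of one of its cores.

We have $e^{1.5n}/10\le m_i\le e^{3n}$ and $\sqrt{\ell_i}\ge e^{n/2}$. Also $L\le\ell_*e^{0.11n}$. So Proposition \ref{density} applies for large $n$. Except with probability $Ce^{-0.3n}$, it bounds the $\mu$-probability of the first case by $\exp(-c\sqrt{\ell_*}\,e^n/n)$.

For the second case, split the path at $t_I$ and $t$, and apply (F2) to the three pieces and to the full kernel. There are $e^{O(n)}$ kernels involved, and all have $\Xi\le n$ except with probability $e^{-n}$. The $\mu$-probability of the second case is then at most
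$$\exp\big(Cn\sqrt L-r'^2/8h'\big)\le\exp\big(-c\sqrt{\ell_*}\,e^{0.2n}\big).$$

Fix $z$, and let $\mu'$ be the polymer measure weighted by $e^{X'_z}$. We have $0\le X'_z\le\epsilon'T/2r'\le n\sqrt{\ell_*}\,e^{0.065n}$, which is much smaller than both exponents above. Therefore
\begin{equation}\label{bad}
\E\mu'\big((I,i)\text{ is bad}\big)\le e^{-n/4}.
\end{equation}

\emph{Step 3: averaging over the center.} By Lemma \ref{enh}, the bound $X_y\ge0$ and Jensen's inequality,
$$\log\int e^{X_y}dZ\ge\log\int e^{F^y}dZ-1\ge\log\int e^{X'_z}dZ+\mu'(F^y)-\mu'(X'_z)-1 .$$
Under $\mu'$, the law of the path in a core given its endpoints is $\mu_{a,b}$, because $X'$ acts only at the times $t_I$. If $|\pi_{t_I}-z|\le r'$ and $(I,i)$ is not bad, then all the $y$ used in \eqref{gain} for its cores lie within $2r'$ of $z$. Hence
$$\frac1{4r'}\int_{z-2r'}^{z+2r'}\mu'(F^y)\,dy\ge\frac{c_3\epsilon^2h'}{r'}\sum_{I,i}\Big[\mu'(|\pi_{t_I}-z|\le r')-\mu'\big((I,i)\text{ is bad}\big)\Big].$$
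There are at least $n/3$ scales. With $c_1=\min(1,2c_3/3)$, the first terms add up to at least $\mu'(X'_z)$. By \eqref{bad}, the second terms have total expectation at most $Cne^{-n/4}T/r'\le Cne^{-0.24n}\sqrt L$. Take expectations and average over $y,x,x'$ to conclude.
\end{proof}

\begin{prop}\label{lower}
We have $\lambda_2(-\epsilon)\ge e^{-C/\epsilon}$ for $\epsilon\le1$.
\end{prop}

\begin{proof}
By (F2), there is a $K_0\ge1$ such that $\E\mu(|\pi_t|\le K_0L)\ge1/2$ for all $L\ge1$ and $t\in[T,2T]$. Also $\Phi(0)\ge-C_2\sqrt L$.

Let $M\ge400$ be a large constant. Choose $j_*\ge1$ so that $\epsilon_0=M^{1-j_*}$ satisfies $\epsilon_0\le\epsilon<M\epsilon_0$. Define
$$\epsilon_j=M^j\epsilon_0,\qquad n_j=\frac M{c_1\epsilon_j},\qquad r_0=1,\qquad r_{j+1}=r_je^{3.1n_j},\qquad L=r_{j_*}/K_0 .$$
Then $\epsilon_{j+1}=c_1\epsilon_j^2n_j$ and $\epsilon_{j_*}=M$. Since $\log(r_{j_*}/r_{j+1})\le3.1n_j/(M-1)$, Proposition \ref{rg} applies at every step $j<j_*$ when $M$ is large. The errors add up to at most $\sqrt L$.

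Start from the defect $X^{(0)}$ with strength $\epsilon_0$, width $1$ and Lebesgue measure $\nu$, and let $X^{(j_*)}$ be the last defect obtained. By Jensen's inequality,
$$\Phi(X^{(j_*)}_0)\ge\Phi(0)+\frac{MT}{4r_{j_*}}\ge\Big(\frac M{4K_0}-C_2\Big)\sqrt L .$$
For large $M$ it follows that $\sup_z\Phi(X^{(0)}_z)\ge\sqrt L$.

By the occupation formula, $X^{(0)}_z$ is at most the average of $\epsilon\mathsf L^y$ over $|y-z|\le1$, where $\mathsf L^y$ is the local time at $y$. Since $\Phi$ is convex, $\sup_y\Phi(\epsilon\mathsf L^y)\ge\sqrt L$. Each $\Phi(\epsilon\mathsf L^y)$ equals $a_U(3T)$ for some unit interval $U$. So \eqref{sup} gives $\lambda_2(-\epsilon)\ge1/(3L)$. Finally, $\log L\le3.1\sum_jn_j\le C/\epsilon$.
\end{proof}

\section{Extension of Results to Three or More Half-Lines}

Fix $k\ge2$ and $A\ge0$; constants may now depend on both. Given the noise on the line and a point $y\in\R$, we build a noise on $\Gamma_k$. Leg $1$ is the part of the line to the right of $y$, leg $2$ is the part to the left, and the other legs carry independent auxiliary noise. Let $\cZ^y$ denote the resulting weights.

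We first compare $\cZ^y$ with $Z$. Consider a unit time step from $a$ to $b$, and let $\alpha^y$ be the probability that the line polymer hits $y$ in this step. We assign to the step a path law and a cost.
\begin{itemize}
\item If $\alpha^y\le1/2$, we use the line polymer conditioned to avoid $y$, at the cost $-\log(1-\alpha^y)$.
\item Otherwise we use the polymer on $\Gamma_k$, at the cost $\log^+(Z(a,b)/\cZ^y(a,b))$.
\end{itemize}
Sample the positions at integer times from the line polymer $\mu$, and fill in the steps independently by this rule. Call the resulting law $\nu^y$, and let $\mathsf C^y$ be the sum of the costs.

\begin{lem}\label{cost}
Consider paths from $(0,x)$ to $(\tau,x')$, where $\tau\ge1$ is an integer and $|x-x'|\le\tau$. For every path functional $F\ge0$,
$$\log\int e^Fd\cZ^y\ge\log Z(0,x;\tau,x')-\mu(\mathsf C^y)+\nu^y(F).$$
Moreover $\int_\R\E\mu(\mathsf C^y)\,dy\le C\tau$.
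\end{lem}

\begin{proof}
In each step, the chosen law multiplied by $Z(a,b)e^{-\text{cost}}$ is dominated by $\cZ^y$. The first claim follows from Jensen's inequality.

The cost of a step is at most $2\alpha^y(1+\log^+(Z/\cZ^y))$. By \eqref{gauss} and Lemma \ref{mom}, the second factor is bounded in $L^8$. Let $\tilde Z=Z(a,b)/p_1(b-a)$. The mean of $\tilde Z\alpha^y$ is a constant times the probability that a Brownian bridge hits $y$. By Lemma \ref{mom} and the Cauchy-Schwarz inequality, $\|\alpha^y\|_8\le Ce^{-c\operatorname{dist}(y,[a,b])^2}$. Hence the integral $\mathsf c(a,b)$ of the cost over $y$ satisfies
$$\|\mathsf c(a,b)\|_4\le C(1+|a-b|).$$

The endpoints $(a,b)$ are correlated with the noise in the step. To deal with this, condition on the noise outside the step, and let $\langle\cdot\rangle$ be the law of $(a,b)$ when the kernel of the step is replaced by $p_1$. Then $\mu(\mathsf c)=\langle\tilde Z\mathsf c\rangle/\langle\tilde Z\rangle$. By Lemma \ref{mom},
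$$\E\mu(\mathsf c)\le\big\langle\|\tilde Z\mathsf c\|_2\big\rangle\,\big\langle\|\tilde Z^{-1}\|_2\big\rangle\le C\langle1+|a-b|\rangle .$$
Jensen's inequality gives $\E[\tilde Z(a,b)/\langle\tilde Z\rangle]\ge c$ for each $(a,b)$. So the right side is at most $C\,\E\mu(1+|a-b|)$.

Finally, let $\Sigma=\sum_t|\pi_{t+1}-\pi_t|$. Then
$$\E\mu(\Sigma)\le\log\E\int e^\Sigma dZ-\E\log Z(0,x;\tau,x')\le C\tau .\qedhere$$
\end{proof}

Take $F=0$ and $x,x'\in[0,1]$, and average over $|y|\le\tau^{2/3}$. By (F2) and \eqref{sup}, we get $\lambda_k(A)\ge0$. Since $\lambda_2(A)\le\lambda_2(0)=0$, we conclude that $\lambda_2(A)=0$ for $A\ge0$. Together with Propositions \ref{upper} and \ref{lower}, this proves Theorem \ref{main}(a).

Now let $k\ge3$. We use scales for which $\beta^3$ is a multiple of $3$. In scaled units, and for a constant $K\ge10$, call $(a,b)$ \emph{improvable} if both of the following hold.
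\begin{itemize}
\item We have $\mu_{a,b}(|\pi_t-a|\le K+1\text{ for all }t)\ge3/4$.
\item The set of $y\in[a-4K,a-2K]$ for which $\cZ^y(a,b)\ge e^\beta Z(a,b)$ has measure at least $1/2$.
\end{itemize}

\begin{lem}\label{improve}
For suitable constants and all large $\beta$, the improvable pairs form a $1$-frequent marking with $\delta=1$ and $\Theta=0$.
\end{lem}

\begin{proof}
It suffices to show that, with probability bounded below, all pairs in $W^2$ are improvable; we can then take $\eta$ small. We place the vertex at $y\in[-3K,-3K+1]$. Let $U_3$ be the set of points of leg $3$ at distance between $3K$ and $3K+1$ from the vertex. We build a detour that visits $U_3$ during $[-\frac13,\frac13]$.

By (F2), (F6) and monotonicity, we can fix $K$ so that the following hold for large $\beta$, each with probability at least $0.99$.
\begin{itemize}
\item For all $(a,b)\in W^2$, we have $Z(a,b)\le e^{\beta K}$ and $\mu_{a,b}(\sup|\pi|\le K)\ge3/4$.
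\item On any given time interval of length between $\frac14$ and $\frac13$, the paths confined to $[-K,K]$ have weight at least $e^{-\beta K}$ for all endpoints in $W$.
\end{itemize}
We use the second statement on $[-1,-\frac23]$ and on $[\frac23,1]$. These paths avoid the vertex.

During $[-\frac23,-\frac13]$ the detour crosses from $[0,1]$ to $U_3$. Apply Lemma \ref{cost} to the line formed by legs $1$ and $3$. By translation invariance, averaging the endpoints over the two windows includes an average of the relative position of the vertex. So the averaged cost has mean at most $C\beta^3/\beta^2=C\beta$. By Jensen's inequality, Markov's inequality and (F2), there is a $K'$ such that for each $y$, with probability at least $0.999$, the integral of $\cZ^y$ over $[0,1]\times U_3$ is at least $e^{-\beta K'}$. The same holds for the return during $[\frac13,\frac23]$. Thus, with probability at least $0.99$, both bounds hold for a set of $y$ of measure at least $1/2$.

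During $[-\frac13,\frac13]$ the detour stays in leg $3$. Put a spike (Lemma \ref{spike}) at the center of $U_3$ in a short middle interval, and use the second statement above in leg $3$ before and after it. For every $H$, this shows that with probability at least $p(H)>0$ the paths that avoid the vertex have weight at least $e^{\beta H}$ for all endpoints in $U_3$. This event depends only on the auxiliary noise during $[-\frac13,\frac13]$, so it is independent of the previous ones.

On the intersection of these events, $\cZ^y(a,b)\ge e^{\beta(H-2K-2K')}$ for all $(a,b)\in W^2$ and all $y$ in the set just found. Take $H=3K+2K'+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By monotonicity we may assume that $A\ge0$. Fix an integer $n$, and use the scales $\ell_i=16^i\ell_0$ for $1\le i\le n$. Put $L=C_0\ell_n$ and $T=L^{3/2}$, where $C_0$ is a large square integer. We take $\ell_0$ large in terms of $n$, with $\ell_0^{3/2}$ a multiple of $3$. Place $m_i=\lfloor T/4\ell_i^{3/2}\rfloor$ periods of scale $\ell_i$ in $[T,2T]$, starting at time $T$. Let $\mu$ be the line polymer from $(0,x)$ to $(3T,x')$, where $x,x'\in[0,1]$.

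By Proposition \ref{density}, Lemma \ref{improve} and the tightness in (F6), there are $c$ and $K_0$, independent of $n$, with the following property. For each $i$, with probability at least $1/2$ under $\E\mu$, the path stays in $[-K_0L,K_0L]$ and at least $cm_i$ cores of scale $\ell_i$ are improvable.

For a core $J$ of scale $\ell$, let $E_J^y$ be the event that the path stays in leg $1$ throughout $J$, at distance between $K\ell/2$ and $6K\ell$ from the vertex. These events satisfy the hypotheses of Lemma \ref{enh} for $\cZ^y$. Let $F^y$ be the resulting functional. The number $N_0$ of cores does not depend on $\ell_0$.

Suppose that the endpoints $(a,b)$ of $J$ are improvable, and that $y\in[a-4K\ell,a-2K\ell]$. Then $\mu_{a,b}(E_J^y)\ge3/4$. So, with $\mu_{a,b}$-probability at least $1/2$, the conditional probability of $E^y_J$ given the positions at integer times is at least $1/2$. In that case every step in $J$ has $\alpha^y\le1/2$, and conditioning on avoiding $y$ only increases the probability of $E_J^y$. Hence $\nu^y(E_J^y\,|\,a,b)\ge1/4$. Each improvable core therefore contributes at least
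$$\tfrac14\cdot\tfrac\ell2\,\big(\sqrt\ell-\log N_0\big)\ge\ell^{3/2}/10$$
to $\int\nu^y(F^y)dy$. Summing over the cores of one scale gives at least $cT$ in expectation.

Now combine Lemmas \ref{enh} and \ref{cost}, and average over $|y|\le2K_0L$ and over $x,x'$. By \eqref{sup} and (F2),
$$3T\lambda_k(A)\ge-C\sqrt L-\frac{CT}L+\frac{cnT}L-1=(cn-2C)\sqrt L-1 .$$
The constants do not depend on $n$. For large $n$ the right side is positive, and so $\lambda_k(A)>0$.
\end{proof}

\end{document}
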